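\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{innercustomthm}{Theorem}
\newenvironment{customthm}[1]
  {\renewcommand\theinnercustomthm{#1}\innercustomthm}
  {\endinnercustomthm}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Rat}{Rat}
\DeclareMathOperator{\out}{out}
\DeclareMathOperator{\indeg}{indeg}
\DeclareMathOperator{\br}{br}
\newcommand{\Wstab}{W^{\mathrm{st}}}
\newcommand{\pair}[2]{\langle #1,\, #2\rangle}
\numberwithin{equation}{section}

\begin{document}

\title[Uniform distribution of tropical Weierstrass points]{The distribution of Weierstrass points on tropical curves of unbounded genus}
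\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Weierstrass points of a divisor of rank $r\geq 1$ on a metric graph of genus $g$ follow the Zhang canonical measure up to a normalized error $O(\min\{r^{-1/2}, g/r\})$ on connected sets. The implied constant is absolute, and the bound is optimal up to a constant factor for every $r$ and $g$. Thus equidistribution holds whenever the rank tends to infinity, however the graph varies. This strengthens a theorem of Richman for a fixed graph. Using the weights of Amini, Gierczak and Richman, the result covers special divisors and infinite Weierstrass loci, and in particular the ordinary Weierstrass points of tropical curves of large genus.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
A divisor class on a tropical curve determines a set of Weierstrass points. Richman \cite{R} proved that on a fixed tropical curve these sets, when they are finite, become distributed according to the Zhang canonical measure as the degree grows. We consider two questions which his theorem leaves open.
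\begin{itemize}
\item[(A)] Does equidistribution persist if the curve varies along with the divisor, or if the divisor is special or has an infinite Weierstrass locus?
\item[(B)] How large can the error be, in terms of the genus and the rank?
\end{itemize}
We show that equidistribution holds as soon as the rank tends to infinity, with no condition on the genus or the edge lengths. We also find the largest possible error, up to an absolute constant, for all values of the parameters.

\subsection{Statement of results}
Let $\Gamma$ be a compact, connected metric graph of genus $g\geq 1$, with Zhang canonical measure $\mu$ normalized by $\mu(\Gamma)=g$. Let $D$ be a divisor of degree $n$ and rank $r\geq 0$, and put
\[ m = r+1, \qquad i(D) = g-n+r .\]
Then $0\leq i(D)\leq g$, and $D$ is \emph{nonspecial} if $i(D)=0$. The \emph{Weierstrass locus} is
\[ W(D)=\{x\in\Gamma : D-mx \text{ is equivalent to an effective divisor}\}. \]
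It may be infinite. Amini, Gierczak and Richman \cite{AGR} assign a positive integer weight to each of its components, and show that the weights add up to $mg-i(D)$. If $W(D)$ is finite, then its points of valence two have weight one.

Call $A\subset \Gamma$ \emph{admissible} if it is closed, has finitely many components, and has no Weierstrass point on its boundary. Let $w(A)$ be the total weight of the components of $W(D)$ contained in $A$. The \emph{perimeter} of $A$ is the number of tangent directions leaving $A$. The difference between $w(A)$ and $m\mu(A)$ is governed by the symmetric function
\[ \Phi(m,g,k)=\min\bigl\{\sqrt{mgk},\ mg,\ mk,\ gk\bigr\}. \]

\begin{customthm}{A}\label{thm:A}
Let $D$ be any divisor of rank $m-1\geq 0$ on a metric graph of genus $g\geq 1$, and let $A$ be an admissible set of perimeter $k$.
\begin{enumerate}[(a)]
\item We have
\[ -30\,\Phi(m,g,k)-i(D)\ \leq\ w(A)-m\mu(A)\ \leq\ 30\,\Phi(m,g,k). \]
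\item If $D$ is nonspecial, then also $|w(A)-m\mu(A)|\leq gk/2$.
\end{enumerate}
\end{customthm}

The case $A=\Gamma$ shows that the term $i(D)$ is needed. The main content of the theorem is the bound $\sqrt{mgk}$. It leads to equidistribution which is uniform over all tropical curves.

When $W(D)$ is very large there are few admissible sets, so we also treat Richman's \emph{stable Weierstrass locus}. For $n\geq g$ this is the finite set
\[ \Wstab(D)=\{x\in\Gamma : \br[D-(n-g)x]\geq x\}, \]
where $\br$ denotes the break divisor in a class of degree $g$.

\begin{customthm}{B}\label{thm:B}
Let $D$ be a divisor of degree $n$ and rank $r\geq 0$ on a metric graph $\Gamma$ of genus $g\geq1$. Suppose that either
\begin{enumerate}[(i)]
\item $W=W(D)$ is finite, and $m=r+1$; or
\item $n\geq g$, $W=\Wstab(D)$, and $m=n-g+1$.
\end{enumerate}
Then for every connected subset $A\subset\Gamma$,
\[ \left|\frac{\#(W\cap A)}{mg}-\frac{\mu(A)}{g}\right|\ \leq\ 400\,\min\left\{\frac1{\sqrt m},\ \frac gm\right\}. \]
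For arbitrary $D$ and connected admissible $A$, the same bound holds with $m=r+1$ and with $w(A)$ in place of $\#(W\cap A)$.
\end{customthm}

For example, the canonical divisor has $m=g$ and total weight $g^2-1$. So on every tropical curve, the ordinary Weierstrass points in a connected admissible set $A$ have weight $g\mu(A)+O(g^{3/2})$.

Our last result says that Theorems \ref{thm:A} and \ref{thm:B} are optimal, even for generic divisors.

\begin{customthm}{C}\label{thm:C}
Let $g\geq 1$. Each of the following occurs for some metric graph of genus $g$ and some nonspecial divisor $D$ of rank $m-1$ with $W(D)=\Wstab(D)$.
\begin{enumerate}[(a)]
\item For any given $m\geq1$ and $k\geq 2$, an admissible set $A$ of perimeter at most $k$ has
\[ w(A)-m\mu(A)\geq \tfrac1{144}\,\Phi(m,g,k). \]
\item For any given $m\geq 1$, a connected set $A$ has
\[ \left|\frac{\#(W(D)\cap A)}{mg}-\frac{\mu(A)}{g}\right|\geq \frac1{96}\min\left\{\frac1{\sqrt m},\ \frac gm\right\}. \]
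\item For any given even $k\geq2$ and $\epsilon>0$, and all large $m$, an admissible set $A$ of perimeter $k$ has $w(A)-m\mu(A)> gk/2-\epsilon$.
\end{enumerate}
\end{customthm}

Apart from the factor $1/2$ in Theorem \ref{thm:A}(b), we have not tried to optimize the numerical constants.

\subsection{Previous work}
Neeman \cite{N} proved that the Weierstrass points of divisors of growing degree on a compact Riemann surface equidistribute for the Bergman measure. Amini \cite{A} proved the analogue for a curve over a non-Archimedean field of residue characteristic zero, where the limit is the measure of Zhang \cite{Z}. Weierstrass points on metric graphs were introduced by Baker \cite{Bak}.

The closest earlier results are \cite[Theorems B and C]{R}. The first is equidistribution on a fixed metric graph. The second states that if $W(D)$ is finite and $n>g$, then every segment $e$ satisfies
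\begin{equation}\label{eq:richman}
 n\mu(e)-2g\leq \#(W(D)\cap e)\leq n\mu(e)+g+2 .
\end{equation}
This corresponds to the term $gk$ in $\Phi$. Summing \eqref{eq:richman} over the edges gives the error $O(g/m)$ in Theorem \ref{thm:B}, which tends to zero only when $n/g\to\infty$. It gives no information about the canonical divisor or its fixed multiples. Richman expected that \eqref{eq:richman} could be improved. For nonspecial $D$, Theorem \ref{thm:A}(b) with $k=2$ replaces its window of length $3g+2$ by one of length $2g$.

Amini, Gierczak and Richman \cite{AGR} defined the weights used here, computed their sum, and compared them with algebraic Weierstrass weights. They also bounded the weight of a subgraph from below in terms of its genus, which is close in spirit to the term $mk$ in $\Phi$.

As in \cite{R}, we compare the function which joins two reduced divisors with a voltage function. Over the whole graph this comparison loses a factor of $g$. We localize it by means of an obstacle problem, known as partial balayage \cite{GS} or, on graphs, as the divisible sandpile \cite{LP}. A trace identity in the manner of Foster \cite{F} shows that localization loses little resistance on average. Localization also creates a boundary term. The key step, Proposition \ref{prop:key}, uses the definition of rank to show that this term has a favorable sign up to a small error.

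\subsection{Outline}
Section \ref{sec:curves} collects facts about reduced divisors. Section \ref{sec:networks} contains the trace identity and the obstacle problem. In Section \ref{sec:weights} we relate Weierstrass weights to resistances. Theorems \ref{thm:A} and \ref{thm:B} are proved in Section \ref{sec:distribution}, and Theorem \ref{thm:C} in Section \ref{sec:optimal}. The appendix gives a consequence for algebraic curves.

\subsection{Notation}
The following symbols are used throughout.

\smallskip
\begin{tabular}{ll}
$\PL_\RR(\Gamma)$, $\PL_\ZZ(\Gamma)$ & continuous piecewise linear functions with real, integer slopes\\
$\Delta f$ & the divisor whose coefficient at $p$ is the sum of outgoing slopes of $f$\\
$\xi|_S$, $\xi(S)$ & the part of a real divisor $\xi$ lying in $S$, and the degree of that part\\
$\pair{\xi}{f}$ & the sum $\sum_p \xi(p)f(p)$\\
$K$ & the canonical divisor $\sum_p(\val(p)-2)\,p$\\
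$\out_C(p)$ & the number of tangent directions at $p\in C$ which leave $C$\\
$A^\circ$, $\chi(A)$ & the interior and the Euler characteristic of $A$\\
$G_x$ & the combinatorial model $G$ subdivided at a point $x$\\
$R(x,y)$ & the effective resistance between $x$ and $y$
\end{tabular}

\section{Abstract tropical curves}\label{sec:curves}
In this section we record what we need from the divisor theory of metric graphs. We follow the conventions of \cite[Section 2]{R}.

\subsection{Divisors and rank}
Let $\Rat(D)=\{f\in\PL_\ZZ(\Gamma): D+\Delta f\geq 0\}$. If $D$ has rank $r$, then for every effective divisor $P$ of degree at most $r$ there is $f\in\PL_\ZZ(\Gamma)$ with $D+\Delta f\geq P$. For $f,h\in\PL_\RR(\Gamma)$, integration by parts gives
\begin{equation}\label{eq:green}
\pair{\Delta f}{h}=-\int_\Gamma f'h'=\pair{\Delta h}{f}.
\end{equation}

A \emph{break divisor} consists of one point on each closed edge outside a spanning tree of a model. Each class of degree $g$ contains exactly one break divisor, and this correspondence is a homeomorphism \cite{MZ,ABKS}.

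\begin{thm}[{Richman \cite[Theorem A and its proof]{R}}]\label{thm:generic}
Let $n\geq g$. Every divisor $D$ of degree $n$ has $\#\Wstab(D)\leq g(n-g+1)$. For $[D]$ in a dense open subset of $\Pic^n(\Gamma)$, equality holds, $D$ is nonspecial, and $W(D)=\Wstab(D)$.
\end{thm}

We call the divisors in this dense open set \emph{generic}.

\subsection{Reduced divisors}
Fix $D$ of rank $r\geq0$. For $x\in\Gamma$, let $D_x=D+\Delta f_x$ be the $x$-reduced divisor in $[D]$; see \cite{Luo}. It is effective, and has the largest coefficient at $x$ among the effective divisors in $[D]$. Every nonempty closed connected set $C$ not containing $x$ has a point $p$ with $D_x(p)<\out_C(p)$.

Suppose that $x\notin W(D)$. Then
\[ D_x=rx+E_x,\qquad E_x\geq0,\qquad E_x(x)=0 .\]
So every nonempty closed set $C$ with finitely many components has a point $p$ with
\begin{equation}\label{eq:burn}
(E_x-x)(p)<\out_C(p);
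\end{equation}
if $x\in C$ we take $p=x$. The next lemma is a form of Dhar's burning algorithm \cite{Dh}.

\begin{lem}\label{lem:orient}
Let $x\notin W(D)$.
\begin{enumerate}[(a)]
\item Any loopless model whose vertices include $x$ and the support of $E_x$ has an orientation in which $x$ is a source and $E_x-x\leq\sum_p(\indeg(p)-1)\,p$, the sum being over the vertices.
\item In any model having $x$ as a vertex, one can choose a point $p_e$ on each closed edge $e$ so that $E_x\leq\sum_e p_e$.
\end{enumerate}
\end{lem}
\begin{proof}
(a) List the vertices, starting with $x$. At each step apply \eqref{eq:burn} to the subgraph induced on the unlisted vertices, and list the resulting vertex $p$ next. Orient each edge towards its later endpoint.

(b) Apply (a) to a refinement of the given model. Every vertex other than $x$ has positive indegree. Suppose the edge $e$ is divided into $j$ pieces. The sum of the heads of these pieces, minus the $j-1$ subdivision points, is then effective of degree one. Call it $p_e$. The inequality follows from (a).
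\end{proof}

\begin{lem}\label{lem:barrier}
Let $x\notin W(D)$. Suppose that $F\in\PL_\ZZ(\Gamma)$ and a divisor $P$ satisfy
\[ D+\Delta F\leq E_x-x+P. \]
Then for every $f\in\PL_\ZZ(\Gamma)$, the function $f-F$ attains its maximum at some point $p$ with $(D+\Delta f)(p)<P(p)$.
\end{lem}
\begin{proof}
Let $C$ be the set where $f-F$ is maximal, and choose $p\in C$ as in \eqref{eq:burn}. The slopes of $f-F$ are integers, so $\Delta(f-F)(p)\leq-\out_C(p)$. Hence
\[ (D+\Delta f)(p)\leq (E_x-x)(p)+P(p)-\out_C(p)<P(p). \qedhere \]
\end{proof}

Taking $F=f_x$ and $P=mx$, we see that
\begin{equation}\label{eq:extremal}
f-f_x \text{ attains its maximum at $x$, for every } f\in\Rat(D).
\end{equation}
In particular, for $x,y\notin W(D)$ the function $f_x-f_y$ is smallest at $x$ and largest at $y$. We denote its oscillation by
\[ \rho(x,y)=(f_x-f_y)(y)-(f_x-f_y)(x). \]

\section{Canonical measure and resistor networks}\label{sec:networks}
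In this section we express $\mu(A)$ through the resistances between boundary points of $A$, and construct a localized version of these resistances. The divisor $D$ plays no role.

\subsection{Canonical measure}
Fix a basepoint $q$, and choose $j_x\in\PL_\RR(\Gamma)$ with $\Delta j_x=q-x$. The effective resistance $R(x,y)$ is the drop of $j_x-j_y$ from $x$ to $y$. By \eqref{eq:green} and Cauchy--Schwarz,
\begin{equation}\label{eq:dirichlet}
(h(x)-h(y))^2\leq R(x,y)\int_\Gamma (h')^2\qquad\text{for all }h\in\PL_\RR(\Gamma).
\end{equation}
The canonical measure has no atoms and has constant density on each edge. It gives a segment $e$ of length $\ell(e)$ with endpoints $s,t$ the mass
\begin{equation}\label{eq:mu}
\mu(e)=1-R(s,t)/\ell(e).
\end{equation}
It vanishes on bridges and has total mass $g$; see \cite{BF} or \cite[Section 3]{R}.

\subsection{A trace identity}\label{sec:trace}
Call a closed set $A$ \emph{regular} if its boundary $X$ consists of $k\geq1$ points of valence two, each having exactly one tangent direction which points into $A$. For $x\in X$, write $\partial_x f$ for the slope of $f$ in that direction. The closure $A^*$ of $\Gamma\setminus A$ is regular with the same boundary. We put
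\[ \gamma=k-\chi(A), \]
and take the basepoint $q$ outside $A$. In a model whose vertices include $X$, the number $\gamma$ is the number of edges in $A$ minus the number of vertices in $A^\circ$.

For $x\in X$, let $H_x\in\PL_\RR(\Gamma)$ be harmonic off $X$, equal to $1$ at $x$ and to $0$ on the rest of $X$. Then $H_x\geq0$ and $\sum_x H_x=1$. For distinct $x,y\in X$ put
\[ c^A_{xy}=-\int_A H_x'H_y',\qquad c_{xy}=c^A_{xy}+c^{A^*}_{xy}. \]
These are the conductances of the networks $A$ and $\Gamma$ after elimination of all nodes outside $X$. For a symmetric function $\sigma$ on $X\times X$, we write $\sum c^A\sigma$ for the sum of $c^A_{xy}\sigma(x,y)$ over unordered pairs of distinct points, and likewise $\sum c\,\sigma$.

\begin{lem}\label{lem:trace}
We have $0\leq c^A_{xy}\leq c_{xy}$. Given functions $\varphi_x\in\PL_\RR(\Gamma)$ for $x\in X$, put $\sigma(x,y)=(\varphi_x-\varphi_y)(y)-(\varphi_x-\varphi_y)(x)$. Then
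\begin{align}
\sum c^A\sigma&=\sum_{x\in X}\Bigl(\partial_x\varphi_x+\pair{(\Delta\varphi_x)|_{A^\circ}}{H_x}\Bigr),\label{eq:traceA}\\
\sum c\,\sigma&=\sum_{x\in X}\pair{\Delta\varphi_x}{H_x}.\label{eq:trace}
\end{align}
\end{lem}
\begin{proof}
Integration by parts on $A$ gives
\begin{equation}\label{eq:parts}
-\int_A f'h'=\pair{(\Delta f)|_{A^\circ}}{h}+\sum_{y\in X}h(y)\,\partial_y f .
\end{equation}
Take $f=H_x$. The choice $h=H_y$ shows that $c^A_{xy}=\partial_yH_x\geq0$, and the same holds for $A^*$. The choice $h=1$ shows that $\sum_y\partial_yH_x=0$. Now apply \eqref{eq:parts} to $H_x$ and $\varphi_x$ in both orders:
\[ \sum_{y\neq x}c^A_{xy}\bigl(\varphi_x(y)-\varphi_x(x)\bigr)=-\int_AH_x'\varphi_x'=\partial_x\varphi_x+\pair{(\Delta\varphi_x)|_{A^\circ}}{H_x}. \]
Summing over $x$ gives \eqref{eq:traceA}. Adding the same identity for $A^*$ gives \eqref{eq:trace}.
\end{proof}

\begin{cor}\label{cor:foster}
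For a regular set $A$,
\[ \mu(A)=\gamma+\sum_{x\in X}\partial_xj_x=\gamma-\sum c^AR,\qquad\text{and}\qquad \sum cR=k-1 .\]
\end{cor}
\begin{proof}
Take a loopless model whose vertices include $X$, and let $e=[s,t]$ be an edge in $A$. The functions $j_s$ and $j_t$ are linear on $e$. So by \eqref{eq:mu}, $\mu(e)-1$ is the slope of $j_s$ leaving $s$ along $e$ plus the slope of $j_t$ leaving $t$ along $e$. Sum over $e$. Each vertex $v\in A^\circ$ contributes $\Delta j_v(v)=-1$, which gives the first equality. The other two are Lemma \ref{lem:trace} with $\varphi_x=-j_x$.
\end{proof}

\subsection{Truncated resistance}\label{sec:truncated}
Fix a model $G$ with vertex set $V$, and let $M=\sum_{v\in V}\val(v)=2\,\#E(G)$. Fix a real number $T$ with $0<T\leq M$, and give each $v\in V$ the capacity
\[ \kappa(v)=\val(v)/T. \]
We inject a unit current at a point $x$, and let each vertex absorb current up to its capacity.

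\begin{lem}\label{lem:obstacle}
For each $x\in\Gamma\setminus V$ there is a function $u_x$, linear on the edges of $G_x$ and with minimum $0$, such that
\[ \Delta u_x=\beta_x-x, \]
where $\beta_x$ is supported on $V$, $0\leq\beta_x\leq\kappa$, and $\beta_x(v)=\kappa(v)$ whenever $u_x(v)>0$. For any $z\in\Gamma$, at most $T+2$ edges of $G_z$ meet the set $\{u_x>0\}$.
\end{lem}
\begin{proof}
Minimize
\[ J(u)=\frac12\int_\Gamma(u')^2+\pair{\kappa}{u}-u(x) \]
over the nonnegative functions which are linear on the edges of $G_x$. Since $\deg\kappa\geq1$, subtracting $\min u$ from $u$ does not increase $J$. On functions with minimum $0$ the functional is coercive. So there is a minimizer $u_x$ with minimum $0$.

Varying the value at $v\in V$ gives $\Delta u_x(v)\leq\kappa(v)$, with equality if $u_x(v)>0$. If $u_x(v)=0$, then $v$ is a minimum and $\Delta u_x(v)\geq0$. Varying the value at $x$ gives $\Delta u_x(x)\leq-1$. Hence $x$ is not a minimum, so $u_x(x)>0$ and $\Delta u_x(x)=-1$.

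As $\deg\beta_x=1$, the vertices of $G$ at which $u_x>0$ have total valence at most $T$. An edge of $G$ which meets $\{u_x>0\}$ contains such a vertex or contains $x$. There are at most $T+1$ such edges, and subdividing at $z$ adds at most one.
\end{proof}

\begin{dfn}
For distinct $x,y\in\Gamma\setminus V$, the \emph{truncated resistance} is
\[ R_T(x,y)=(u_x-u_y)(x)-(u_x-u_y)(y). \]
\end{dfn}

\begin{lem}\label{lem:truncated}
Let $h=u_x-u_y$. Then
\begin{enumerate}[(a)]
\item $\pair{\beta_x-\beta_y}{h}\geq0$;
\item $0\leq R_T(x,y)\leq R(x,y)$;
\item $\min h=h(y)\leq0\leq h(x)=\max h$.
\end{enumerate}
\end{lem}
\begin{proof}
If $h(v)>0$ at $v\in V$, then $\beta_x(v)=\kappa(v)\geq\beta_y(v)$. If $h(v)<0$, then likewise $\beta_x(v)\leq\beta_y(v)$. This proves (a). By \eqref{eq:green},
\[ \int_\Gamma(h')^2=R_T(x,y)-\pair{\beta_x-\beta_y}{h}\leq R_T(x,y), \]
and (b) follows from \eqref{eq:dirichlet}.

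For every $t\in\RR$, the divisor $\beta_x-\beta_y$ has nonnegative degree on $\{h>t\}$. For $t\geq0$ this holds term by term. For $t<0$ it holds because the total degree is zero and the terms in $\{h\leq t\}$ are nonpositive. If $h(x)<t<\max h$, it follows that $\Delta h$ has nonnegative degree on $\{h>t\}$. But this degree is minus the sum of the slopes with which $h$ enters that set, so it is negative. Hence $h(x)=\max h$, and by symmetry $h(y)=\min h$. Finally $h\geq0$ at a zero of $u_y$, and $h\leq0$ at a zero of $u_x$.
\end{proof}

\begin{prop}\label{prop:loss}
If $A$ is regular and its boundary $X$ is disjoint from $V$, then
\[ \sum c\,(R-R_T)\leq \frac MT-1 .\]
\end{prop}
\begin{proof}
By \eqref{eq:trace} with $\varphi_x=-u_x$,
\[ \sum cR_T=k-\sum_{x\in X}\pair{\beta_x}{H_x}\geq k-\sum_{x\in X}\pair{\kappa}{H_x}=k-\frac MT. \]
Subtract this from $\sum cR=k-1$.
\end{proof}

\section{Weierstrass weights}\label{sec:weights}
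In this section we express the weight of a set through the quantities $\rho(x,y)$, and bound these from below by truncated resistances.

\subsection{Weights of admissible sets}
For a tangent direction $\nu$, let $S(\nu)$ be the largest slope along $\nu$ of a function in $\Rat(D)$. For a closed set $A$ with finitely many components, consider the integer
\begin{equation}\label{eq:weight}
D(A)-r\chi(A)+\sum_{\nu\text{ leaving }A}S(\nu).
\end{equation}
The \emph{weight} of a component of $W(D)$ is the value of \eqref{eq:weight} on it \cite[Definition 1.4]{AGR}. (The sign convention for principal divisors in \cite{AGR} is opposite to ours, so their minimum slope is our $-S(\nu)$.)

\begin{thm}[{Amini--Gierczak--Richman \cite[Theorem 1.5 and Section 3]{AGR}}]\label{thm:AGR}
The set $W(D)$ is closed and has finitely many components. Their weights are positive, depend only on $[D]$, and add up to $n-r+rg=mg-i(D)$. For an admissible set $A$, the total weight $w(A)$ is given by \eqref{eq:weight}.
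\end{thm}

The last assertion is stated in \cite{AGR} for connected $A$; both sides are additive over components. An isolated point $x$ of $W(D)$ has weight $D_x(x)-r$. If $W(D)$ is finite and $x$ has valence two, this weight is one by \cite[Lemma 6.3]{R}.

\begin{prop}\label{prop:boundary}
Let $A$ be admissible and regular, with boundary $X$. Then
\begin{equation}\label{eq:w-slopes}
w(A)=D(A^\circ)+r\gamma-\sum_{x\in X}\partial_xf_x .
\end{equation}
If $G$ is a model with no vertex in $X$, and $M=2\,\#E(G)$, then
\begin{equation}\label{eq:w-rho}
w(A)-r\mu(A)\leq\sum c^A(rR-\rho)+M+2k .
\end{equation}
\end{prop}
\begin{proof}
By \eqref{eq:extremal}, the two slopes $S(\nu)$ at $x\in X$ are those of $f_x$. Their sum is $r-D(x)$. So the one leaving $A$ equals $r-D(x)-\partial_xf_x$, and \eqref{eq:weight} becomes \eqref{eq:w-slopes}.

On $A^\circ$ we have $\Delta f_x=E_x-D$. Thus \eqref{eq:traceA} with $\varphi_x=f_x$ reads
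\[ \sum c^A\rho=\sum_{x\in X}\partial_xf_x+\sum_{x\in X}\pair{E_x|_{A^\circ}}{H_x}-D(A^\circ). \]
Together with \eqref{eq:w-slopes} and Corollary \ref{cor:foster}, this gives
\[ w(A)-r\mu(A)=\sum c^A(rR-\rho)+\sum_{x\in X}\pair{E_x|_{A^\circ}}{H_x}. \]
To bound the last sum, apply Lemma \ref{lem:orient}(b) to $G_x$. On the two edges at $x$ we have $H_x\leq1$. On any other edge, $H_x$ is linear between consecutive points of $V\cup X$ and vanishes on $X$, so it is largest at an endpoint. Therefore
\[ \pair{E_x}{H_x}\leq 2+\sum_{v\in V}\val(v)H_x(v). \]
Summing over $x\in X$ gives $2k+M$.
\end{proof}

\subsection{Rank and resistance}
We keep the notation of Section \ref{sec:truncated}. The error in the next estimate depends only on $T$, and not on the graph.

\begin{prop}\label{prop:key}
For distinct points $x,y\notin V\cup W(D)$,
\[ \rho(x,y)\geq\bigl(r-5(T+2)\bigr)\,R_T(x,y). \]
\end{prop}
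\begin{proof}
Write $L=T+2$, $\phi=f_x-f_y$ and $h=u_x-u_y$, and abbreviate $\rho=\rho(x,y)$ and $R_T=R_T(x,y)$. The oscillations of $\phi$ and $h$ are $\rho$ and $R_T$. We may assume that $\rho\leq mR_T$, since otherwise there is nothing to prove.

\smallskip
\emph{Step 1: rounding.}
We replace $mu_x$ by a function $U_x\in\PL_\ZZ(\Gamma)$ with the same values at the vertices of $G_x$. On an edge where $mu_x$ has a non-integer slope $a$, let $U_x$ have slope $\lceil a\rceil$ and then slope $\lfloor a\rfloor$. This changes the Laplacian by $-1$ at one interior point, and by nonnegative amounts of total $1$ at the endpoints. By Lemma \ref{lem:obstacle} there are at most $L$ such edges. Hence
\[ \Delta U_x\leq P_x-mx,\qquad P_x=m\beta_x+\xi_x,\qquad \xi_x\geq0,\qquad \deg\xi_x\leq L, \]
where $P_x$ is the restriction of $\Delta U_x+mx$ to the vertices of $G_x$. In particular $P_x$ is an effective divisor with integer coefficients. The function $F_x=f_x+U_x$ satisfies
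\[ D+\Delta F_x\leq E_x-x+P_x, \]
so Lemma \ref{lem:barrier} applies to $(F_x,P_x)$. Define $(F_y,P_y)$ in the same way, and put $\psi=F_x-F_y$. On $V$ we have $\psi=\phi+mh$.

\smallskip
\emph{Step 2: the rank condition.}
We claim that for every $t\in\RR$ the effective divisor
\[ P=P_x|_{\{\psi\leq t\}}+P_y|_{\{\psi\geq t\}} \]
has degree at least $m$. If not, there is $f\in\PL_\ZZ(\Gamma)$ with $D+\Delta f\geq P$, because $D$ has rank $m-1$. Let
\[ t_0=\max(f-F_y)-\max(f-F_x). \]
Since $\psi=(f-F_y)-(f-F_x)$, we have $\psi\leq t_0$ wherever $f-F_x$ is maximal, and $\psi\geq t_0$ wherever $f-F_y$ is maximal. If $t_0\leq t$, then $D+\Delta f\geq P_x$ at every maximum of $f-F_x$. If $t_0\geq t$, then $D+\Delta f\geq P_y$ at every maximum of $f-F_y$. Both cases contradict Lemma \ref{lem:barrier}, which proves the claim.

As $\deg\beta_x=1$, the claim implies
\[ \beta_y(\{\psi\geq t\})-\beta_x(\{\psi>t\})\geq-\frac{2L}m. \]
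Integrate this from $t=\min_V\psi$ to $t=\max_V\psi$. The interval has length at most $\rho+mR_T\leq2mR_T$, so
\[ \pair{\beta_y-\beta_x}{\phi+mh}\geq-4LR_T. \]
By Lemma \ref{lem:truncated}(a) we conclude that
\begin{equation}\label{eq:far}
\pair{\beta_y-\beta_x}{\phi}\geq-4LR_T .
\end{equation}

\smallskip
\emph{Step 3: reciprocity.}
We have $\Delta\phi=r(x-y)+E_x-E_y$ and $\Delta h=y-x+\beta_x-\beta_y$. So \eqref{eq:green} gives
\begin{equation}\label{eq:reciprocity}
\rho=rR_T+\pair{E_x-E_y}{h}+\pair{\beta_y-\beta_x}{\phi}.
\end{equation}
The function $h$ can be positive only on $\{u_x>0\}$. By Lemmas \ref{lem:orient}(b) and \ref{lem:obstacle}, applied to $G_y$, the divisor $E_y$ has degree at most $L$ on this set. With Lemma \ref{lem:truncated}(c) we get $\pair{E_y}{h}\leq Lh(x)$. Similarly $\pair{E_x}{h}\geq Lh(y)$. Hence the middle term of \eqref{eq:reciprocity} is at least $-LR_T$, and \eqref{eq:far} completes the proof.
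\end{proof}

\section{Distribution of Weierstrass points}\label{sec:distribution}
In this section we prove Theorems \ref{thm:A} and \ref{thm:B}.

\subsection{Setup}
We first reduce to graphs without leaves. Let $\pi:\Gamma\to\Gamma_0$ be the retraction which collapses the trees hanging from $\Gamma$. Since $x\sim\pi(x)$, we may take $D$ to be supported on $\Gamma_0$. A function in $\Rat(D)$ is then nonincreasing along each tree, away from $\Gamma_0$. So restriction maps $\Rat(D)$ to the corresponding set on $\Gamma_0$, and composition with $\pi$ is a section of this map.

It follows that the rank is the same on both graphs, that $W(D)$ is the preimage of the Weierstrass locus on $\Gamma_0$, and that corresponding components have equal weights. The measure $\mu$ and all break divisors are supported on $\Gamma_0$, so the stable locus is also unchanged. Replacing $A$ by $A\cap\Gamma_0$ preserves admissibility, weight, measure and connectedness, and does not increase the perimeter.

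We may therefore assume that $\Gamma$ has no leaves. Let $G$ be the model whose vertices are the points of valence at least three. If $\Gamma$ is a circle, we use a single vertex, which may be placed anywhere. In both cases
\[ M=2\,\#E(G)\leq6g-4 .\]

In Theorem \ref{thm:A} the case $k=0$ follows from Theorem \ref{thm:AGR}. If $k\geq1$, extend $A$ by a short segment in each direction leaving it. This preserves $w(A)$ and $k$, and changes $\mu(A)$ arbitrarily little. So in proving Theorem \ref{thm:A} we may assume that $A$ is regular and that its boundary $X$ contains no vertex of $G$.

\subsection{Proofs}
\begin{proof}[Proof of Theorem \ref{thm:A}(a)]
We have $w(A)+w(A^*)=mg-i(D)$ and $\mu(A)+\mu(A^*)=g$. So the lower bound for $A$ follows from the upper bound for $A^*$, and it suffices to prove the upper bound.

Let $0<T\leq M$. By Proposition \ref{prop:key} and Lemma \ref{lem:truncated}(b), on pairs of distinct points of $X$,
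\[ rR-\rho\leq r(R-R_T)+5(T+2)R, \]
and the right side is nonnegative. Insert this in \eqref{eq:w-rho}, and use $c^A\leq c$, Proposition \ref{prop:loss} and Corollary \ref{cor:foster}. Since $m\mu(A)\geq r\mu(A)$, we obtain
\begin{equation}\label{eq:master}
w(A)-m\mu(A)\leq r\Bigl(\frac MT-1\Bigr)+5(T+2)(k-1)+M+2k .
\end{equation}
There are four cases, according to which term attains the minimum $\Phi=\Phi(m,g,k)$.

\emph{Case 1: $\Phi=\sqrt{mgk}$.} Take $T=\min\{M,\sqrt{mM/(5k)}\}$. Then $r(M/T-1)$ and $5Tk$ are both at most $\sqrt{5mMk}$. So the right side of \eqref{eq:master} is at most $11\sqrt{mgk}+12k+6g$. In this case $g\leq mk$ and $k\leq mg$, so $g$ and $k$ are at most $\Phi$. The total is at most $29\Phi$.

\emph{Case 2: $\Phi=gk$.} Take $T=M$. The right side of \eqref{eq:master} is at most
\[ (30g-10)(k-1)+6g-4+2k\leq30gk. \]

\emph{Case 3: $\Phi=mg$.} Here $w(A)\leq w(\Gamma)\leq mg$.

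\emph{Case 4: $\Phi=mk$.} Replace $D$ by $D_z$ for some $z\in X$. Then $0\in\Rat(D)$, so $\partial_xf_x\geq0$ for all $x\in X$ by \eqref{eq:extremal}. Apply Lemma \ref{lem:orient}(a) to a model whose vertices include $X$. Summing over the vertices in $A^\circ$ gives $D(A^\circ)=E_z(A^\circ)\leq\gamma$. Thus $w(A)\leq m\gamma$ by \eqref{eq:w-slopes}. By Corollary \ref{cor:foster}, $\mu(A)\geq\gamma-(k-1)$. Hence $w(A)-m\mu(A)\leq mk$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}(b)]
Since $m=n-g+1$, there is $\varphi\in\PL_\RR(\Gamma)$ with $\Delta\varphi=D-\frac12K-mq$, where $q\notin A$ is the basepoint. For $x\in X$ put $\theta_x=f_x+mj_x+\varphi$, so that
\[ \Delta\theta_x=E_x-x-\tfrac12K. \]
Counting half-edges gives $K(A^\circ)=2\gamma-k$, and \eqref{eq:parts} gives $(D-\frac12K)(A^\circ)=-\sum_x\partial_x\varphi$. With \eqref{eq:w-slopes} and Corollary \ref{cor:foster} we find
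\[ w(A)-m\mu(A)=D(A^\circ)-\gamma-\sum_{x\in X}\partial_x(f_x+mj_x)=-\sum_{x\in X}\bigl(\partial_x\theta_x+\tfrac12\bigr). \]
We show that each term of the last sum has absolute value at most $g/2$.

Fix $x$, and let $o$ be the vector field of unit length along the orientation of Lemma \ref{lem:orient}(a). Both sides of the inequality in that lemma have degree $g-1$, so they are equal. The net outflow of $o$ is therefore $K-2(E_x-x)$. Hence $\omega=\nabla\theta_x+\frac12o$ is a circulation, that is, its net outflow vanishes everywhere. As $x$ is a source of $o$, the value of $\omega$ at $x$ in the direction of $A$ is $\partial_x\theta_x+\frac12$. This value is zero if $x$ lies on a bridge.

Otherwise, cut $\Gamma$ at $x$ to get a connected graph of genus $g-1$ with two leaves. Let $\eta$ take the values $0$ and $1$ at these leaves and be harmonic elsewhere. Then $\nabla\eta$ is a circulation on $\Gamma$, so it is orthogonal to $\nabla\theta_x$. Integrating by parts on the cut graph,
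\[ \bigl|\partial_x\theta_x+\tfrac12\bigr|=\Bigl|\int\omega\cdot\nabla\eta\Bigr|=\frac12\Bigl|\int o\cdot\nabla\eta\Bigr|\leq\frac12\int|\nabla\eta|=\frac12\int_0^1\#\eta^{-1}(t)\,dt. \]
By the maximum principle, $\{\eta<t\}$ and $\{\eta>t\}$ are connected. Since the cut graph has genus $g-1$, for almost every $t$ they are separated by at most $g$ points. This gives the bound $g/2$.
\end{proof}

To pass to the stable locus, we need to know that its points cannot collide inside an edge.

\begin{lem}\label{lem:spacing}
Let $n\geq g$ and $m=n-g+1$. Distinct points of $\Wstab(D)$ in the interior of an edge $e$ are at distance at least $\ell(e)/m$ along $e$.
\end{lem}
\begin{proof}
Let $x,x'$ be two such points. Then $D\sim mx+E\sim mx'+E'$, where $x+E$ and $x'+E'$ are break divisors. Neither $E$ nor $E'$ meets the interior of $e$. If the distance from $x$ to $x'$ is less than $\ell(e)/m$, choose interior points $y,y'$ of $e$ whose signed distance is $m$ times that of $x,x'$. Then $y-y'\sim mx-mx'$, by a function supported in $e$. So $y+E$ and $y'+E'$ are distinct break divisors in the same class, which is impossible.
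\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Put $\mathcal E=30\,\Phi(m,g,12g)+g$, so that $\mathcal E\leq400\,g\min\{\sqrt m,g\}$. If $A$ is connected, then both $A$ and its complement meet each open edge of $G$ in at most two intervals, and there are fewer than $3g$ edges. In particular a connected admissible set has perimeter at most $12g$. So the last assertion follows from Theorem \ref{thm:A}(a).

Let $A'$ be a disjoint union of at most $6g$ closed segments lying in open edges of $G$. We claim that in cases (i) and (ii),
\begin{equation}\label{eq:lower}
\#(W\cap A')\geq m\mu(A')-\mathcal E .
\end{equation}
In case (i), an arbitrarily small shrinking makes $A'$ admissible, and its Weierstrass points have weight one. So \eqref{eq:lower} follows from Theorem \ref{thm:A}(a). In case (ii), choose generic classes $[D_j]\to[D]$. By case (i), the sets $\Wstab(D_j)=W(D_j)$ satisfy \eqref{eq:lower}. Their limit points lie in $\Wstab(D)$ by continuity of $\br$. By Lemma \ref{lem:spacing}, their points in $A'$ stay a fixed distance apart. Passing to a subsequence gives \eqref{eq:lower} for $D$.

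Now exhaust $A$ and its complement by such sets $A'$, up to measure zero. We get
\[ \#(W\cap A)\geq m\mu(A)-\mathcal E,\qquad \#(W\setminus A)\geq m\bigl(g-\mu(A)\bigr)-\mathcal E. \]
By Theorems \ref{thm:AGR} and \ref{thm:generic}, $\#W\leq mg$. Hence $|\#(W\cap A)-m\mu(A)|\leq\mathcal E$.
\end{proof}

\section{Optimality of the bounds}\label{sec:optimal}
In this section we prove Theorem \ref{thm:C}, using graphs on which the Weierstrass points come in clusters.

\subsection{Examples}
Fix positive integers $N,d$ and a real number $\lambda\geq1$. A \emph{block} has two vertices $s,t$, joined by one \emph{short edge} $[0,1]$, with $s$ at $0$, and by $d$ \emph{long edges} $e_1,\dots,e_d$ of length $\lambda$. Form $\Gamma$ by gluing $N$ blocks at the vertex $s$. We also allow loops at $s$, and \emph{handles}: edges of length greater than $3m$ which join $s$ to interior points of short edges.

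Let $D$ consist of $m-1$ chips at $s$, one chip inside each loop, one chip in the middle third of each handle, and one chip on each long edge. In each block, the chip on $e_a$ is at distance $\epsilon_a$ from $t$, where
\[ 0<\epsilon_1<\dots<\epsilon_d<\tfrac12. \]
These numbers may depend on the block. The short edges form a spanning tree. So as the $g$ chips away from $s$ vary, the class $[D]$ fills an open subset of $\Pic^{m+g-1}(\Gamma)$. We choose them so that $D$ is generic. Then $D$ has rank $m-1$ and exactly $mg$ Weierstrass points.

\begin{lem}\label{lem:cluster}
Let $b\geq0$ and $1\leq a\leq d$ be integers. If
\[ x=\frac{b(d+\lambda)+a+\epsilon_a}{m}<1, \]
then the point $x$ on the short edge of the block lies in $W(D)$.
\end{lem}
\begin{proof}
Put $\sigma=bd+a$ and $\tau=b\lambda+\epsilon_a$, so that $mx=\sigma+\tau$. We construct $f\in\PL_\ZZ(\Gamma)$ with $f(s)=0$, $f(t)=-\tau$ and $D+\Delta f\geq mx$. Slopes are measured from $s$ to $t$.

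On the short edge, let $f$ have slope $\sigma-m$ up to $x$ and slope $\sigma$ afterwards. On $e_j$, let $f$ be the sum of two functions. The first is zero up to the chip and has slope $-1$ after it. The second is convex and drops by $b\lambda+\epsilon_a-\epsilon_j$ in total. Its slopes are $-b-1$ and $-b$ if $j<a$; only $-b$ if $j=a$; and $-b$ and $-b+1$ if $j>a$. Then
\[ \Delta f(s)=(\sigma-m)-bd-(a-1)=1-m,\qquad \Delta f(t)=-\sigma+bd+a=0, \]
and $\Delta f(x)=m$. The concave corners on the long edges are cancelled by the chips of $D$.

Extend $f$ by zero on the loops and the other blocks. The values at the two ends of a handle differ by at most $m$. Join them by a function which is constant except on one ramp of slope $\pm1$, whose upper end is at the chip. Then $D+\Delta f\geq mx$.
\end{proof}

Let $B\geq1$ be an integer with $B(d+\lambda)\leq m$. On each short edge consider the $B$ disjoint segments
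\[ I_b=\Bigl[\frac{b(d+\lambda)+1/2}{m},\ \frac{b(d+\lambda)+d+1/2}{m}\Bigr],\qquad 0\leq b<B. \]
Each has length $d/m$ and has at least $d$ Weierstrass points in its interior. Shrink them slightly, so that their endpoints are not Weierstrass points, and let $A$ be the union of all $NB$ segments. Then $A$ is admissible of perimeter $2NB$.

Without handles, \eqref{eq:mu} shows that $\mu$ has density $d/(d+\lambda)$ on the short edges. Therefore
\begin{equation}\label{eq:excess}
w(A)-m\mu(A)=\#(W(D)\cap A)-m\mu(A)>NBd\,\frac{\lambda}{d+\lambda}.
\end{equation}
The same holds with sufficiently long handles, since their effect on this density tends to zero as their lengths grow.

\subsection{Proofs}
\begin{lem}\label{lem:integers}
For positive integers $m',g',k'$ there are positive integers $N,B,d$ with
\[ Bd\leq m',\qquad Nd\leq g',\qquad NB\leq k',\qquad NBd\geq\tfrac18\Phi(m',g',k'). \]
\end{lem}
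\begin{proof}
If each of $m',g',k'$ is at most the product of the other two, round down the numbers $N=\sqrt{g'k'/m'}$, $B=\sqrt{m'k'/g'}$ and $d=\sqrt{m'g'/k'}$, which are all at least $1$. Otherwise we may assume by symmetry that $g'>m'k'$, and take $N=k'$, $B=1$, $d=m'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
If $m=1$, take a wedge of $g$ circles and a generic divisor $D$ with one chip on each circle. Then $W(D)$ is the support of $D$. Tiny segments around $\min\{g,\lfloor k/2\rfloor\}$ chips give (a), and the complement of the support gives (b). So in (a) and (b) we assume $m\geq2$. We put $m'=\lfloor m/2\rfloor$ and $\lambda=d$, so that the right side of \eqref{eq:excess} is $NBd/2$.

(a) Apply Lemma \ref{lem:integers} with $g'=g$ and $k'=\lfloor k/2\rfloor$. Use no handles, and add loops to reach genus $g$. Since $m'\geq m/3$ and $k'\geq k/3$,
\[ \tfrac12NBd\geq\tfrac1{16}\Phi(m',g,k')\geq\tfrac1{144}\Phi(m,g,k). \]

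(b) Apply Lemma \ref{lem:integers} with $g'=k'=\lceil g/2\rceil$. Attach a long handle in each gap between consecutive segments $I_b$. The genus so far is $Nd+N(B-1)\leq2\lceil g/2\rceil-1\leq g$, and we add loops to reach $g$. The handles make $\Gamma\setminus A$ connected. As $\#W(D)=m\mu(\Gamma)$, the error on $\Gamma\setminus A$ is the negative of the error on $A$. Its absolute value is at least
\[ \tfrac12NBd\geq\tfrac1{96}\Phi(m,g,g)=\tfrac1{96}\,g\min\{\sqrt m,g\}. \]

(c) Take $N=1$, $d=g$ and $B=k/2$, with no loops or handles. For large $\lambda$ and any $m\geq B(d+\lambda)$, the right side of \eqref{eq:excess} exceeds $gk/2-\epsilon$.
\end{proof}

\appendix
\section{Tropicalizing Weierstrass points}
Let $Y$ be a smooth proper curve of genus $g\geq1$ over a complete, algebraically closed, nontrivially valued non-Archimedean field of characteristic zero. Suppose that $Y$ has a skeleton $\Gamma$ of genus $g$. Let $\mathcal D$ be a divisor on $Y$ with the same rank $m-1\geq0$ as its tropicalization $D$. This holds, for instance, if $\mathcal D$ is canonical or has degree at least $2g-1$.

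By \cite[Theorem 1.7]{AGR}, the number of Weierstrass points of $\mathcal D$ which retract to an admissible set $A$, counted with multiplicity, is $m\,w(A)$. Theorem \ref{thm:A} therefore gives the following.

\begin{cor}
If $A\subset\Gamma$ is admissible of perimeter $k$, then the number of Weierstrass points of $\mathcal D$ retracting to $A$ differs from $m^2\mu(A)$ by at most $30\,m\,\Phi(m,g,k)+m\,i(D)$.
\end{cor}

In particular, by Theorem \ref{thm:B}, a connected admissible set $A$ receives $g^2\mu(A)+O(g^{5/2})$ of the $g^3-g$ ordinary Weierstrass points of $Y$, with an absolute implied constant.

\end{document}
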